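\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{Random limit motions in strong degenerate constraining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We treat the codimension one strong constraining problem for a class of real analytic potentials whose order of degeneracy jumps along a hypersurface of the constraint. For every non tangential initial condition leading to this hypersurface, the motions have no limit. They are equidistributed according to a Markov process in which each crossing multiplies the adiabatic invariant by an independent factor with a universal law. This describes the motion up to a finite time at which, typically, it collapses onto the hypersurface. We also give a polynomial potential, vanishing exactly on a circle, for which the D'Alembert--Lagrange principle fails with tangential initial conditions.
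\end{abstract}

\section{Introduction}

A holonomic constraint is an abbreviation for a very stiff force. The D'Alembert--Lagrange principle says that this force can be forgotten, so that a free particle confined to a submanifold $M$ follows its geodesics. The \emph{strong constraining problem} asks for the motion that the force really produces. This is the limit as $\eps\to0^+$ of the solutions of
\begin{equation}\label{Lag}
L_\eps(x,v)=\tfrac12\Vert v\Vert^2-\eps^{-2}U(x),
\end{equation}
where $U\geq0$ vanishes on $M$. See \cite[sections 17 and 21]{Ar} and \cite[chapter 3]{Ga}.

The answer is decided by the fast oscillations across $M$, whose simplest model is the equation $\ddot y+\eps^{-2}\omega(t)^2y=0$. While $\omega$ is positive, the quotient of the energy by the frequency is conserved in the limit. At a simple zero of $\omega$ this quotient is multiplied by $3+2\sqrt2\cos\phi$, where $\phi$ is a phase of order $1/\eps$. The factor has no limit, but it has a limit distribution. In a constrained system the frequency depends on the motion, so every such jump alters the subsequent motion and all the later phases.

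Rubin and Ungar \cite{RU} proved that the principle is correct for tangential initial velocities. They also found that, in codimension one, a normal component of the velocity creates an additional potential. Takens \cite{Ta} extended this to arbitrary codimension under a non-resonance condition, which Bornemann \cite{Bo} weakened; see also \cite{BS} and the recent account \cite{DG}. Takens showed moreover that in codimension two the limit need not be unique if the curve runs into a point where two normal frequencies coincide. This is called \emph{Takens chaos}. All these results assume that the normal Hessian of $U$ is non-degenerate.

Burgos \cite{Bu} removed this assumption in codimension one for potentials $g\circ f$, where zero is a regular value of $f$. Once more the limit exists for every initial condition, obeys an effective equation, and is a geodesic for tangential data. A real analytic potential of this form vanishes to the same order at every point of $M$. For a general real analytic potential the order jumps on a subset $D$ of $M$. The effective potential vanishes on $D$, so the motion is attracted to the very set where the theory stops.

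In this paper we follow the motion through $D$. We show that the effective equation has to be replaced by a stochastic process, although the system is deterministic and its initial condition is fixed.

Let $N$ be a complete real analytic Riemannian manifold of dimension at least two. Let $U\geq0$ be a nonzero real analytic function vanishing on a closed, connected and co-oriented analytic hypersurface $M$. Near $M$ we use the foot point $q\in M$ and the signed distance $y$ as coordinates. There is a unique integer $m\geq1$ such that
$$U=y^{2m}a(q,y),\qquad a(\cdot,0)\not\equiv0 .$$
We define
$$V(q)=a(q,0)^{1/(m+1)},\qquad D=\{q\in M: V(q)=0\}.$$

\medskip
\noindent\textbf{Hypothesis:} The function $V$ is proper and $D$ is a nonempty smooth hypersurface of $M$. If $w$ denotes the local signed distance to $D$ in $M$, there is an integer $1\leq k\leq m$ such that:
\begin{enumerate}
\item[(i)] Near $D$ we have $a(q,0)=c(q)w^{2k}$ with $c$ analytic and positive, and $a(q,y)=O\big((|w|+|y|)^{2k}\big)$.
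\item[(ii)] Either $2k\leq m$ or $D$ is totally geodesic in $M$.
\end{enumerate}

\medskip
Some remarks explain the scope of the hypothesis.
\begin{itemize}
\item The real analytic case of \cite{Bu} is the case where $D$ is empty. The effective potential found there is a constant multiple of $V$.
\item The first case beyond it is $k=1$. Then the second condition in (i) follows from $a\geq0$, and (ii) holds whenever $m\geq2$ or $\dim N=2$.
\item In the plane, examples are $x_1^2x_2^2$, with $M$ the first axis, and $F^2(x_2^2+F^2)$ with $F=x_1^2+x_2^2-1$. The second one vanishes exactly on the unit circle.
\item The function $V$ vanishes like $|w|^\beta$, where $\beta=2k/(m+1)$ lies in $(0,2)$.
\end{itemize}

The jumps are governed by the \emph{model equation}
\begin{equation}\label{model}
\ddot Y+2m\,t^{2k}Y^{2m-1}=0 .
\end{equation}
We will see that each of its nonzero solutions has two positive limits
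$$\theta_\pm=\lim_{t\to\pm\infty}|t|^{-\beta}\big(\tfrac12\dot Y^2+t^{2k}Y^{2m}\big).$$
Let $\nu$ be the law of $\theta_+/\theta_-$ when $(Y(0),\dot Y(0))$ is uniformly distributed in the region $\theta_-\leq1$. It depends only on $m$ and $k$.

\begin{prop}\label{law}
The law $\nu$ has no atoms, its support is a compact interval of $(0,\infty)$, and
$$\int\Lambda^{-\frac{m+1}{2m}}\,d\nu(\Lambda)=1,\qquad \int\log\Lambda\,d\nu(\Lambda)>0 .$$
If $m=k=1$, then $\nu$ is the law of $3+2\sqrt2\cos\phi$ with $\phi$ uniform on the circle.
\end{prop}

Fix $x_0\in M-D$ and $v=v_\Vert+v_\perp\in T_{x_0}N$, where $v_\Vert$ is tangent and $v_\perp\neq0$ is normal to $M$. Let $x_\eps$ be the solution of \eqref{Lag} with this initial condition. Let $t_n^\eps\in[0,\infty]$ be the $n$-th positive time at which $x_\eps$ meets the hypersurface $\{q\in D\}$ of a fixed tubular neighbourhood of $M$.

Given positive numbers $\Lambda_1,\Lambda_2,\dots$, called \emph{multipliers}, put
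$$\theta_0=\frac{\Vert v_\perp\Vert^2}{2V(x_0)},\qquad\theta_n=\theta_0\Lambda_1\cdots\Lambda_n .$$
Let $x$ be the $C^1$ curve in $M$ with $x(0)=x_0$, $\dot x(0)=v_\Vert$ and
\begin{equation}\label{effective}
\nabla_{\dot x}\dot x=-\theta_n\operatorname{grad}V(x),\qquad t_n<t<t_{n+1}.
\end{equation}
Here $t_0=0$, and $t_n\in(0,\infty]$ is the $n$-th time at which $x$ meets $D$. All the crossings are transversal, and $x$ is well defined up to $t_\infty=\lim t_n$. The \emph{limit process} is the random curve obtained with independent multipliers of law $\nu$.

\begin{teo}\label{Main}
Let $\eps$ be uniformly distributed in $(0,\eps_0)$. For every initial condition as above and every $n$,
$$\big(x_\eps(\min(\cdot,t_n^\eps)),\ t_n^\eps\big)\longrightarrow\big(x(\min(\cdot,t_n)),\ t_n\big)\qquad\text{as }\eps_0\to0^+$$
in law on $C([0,\infty),N)\times[0,\infty]$, where $x$ is the limit process. The same convergence holds as $\eps\to0^+$ deterministically, if $v$ is random with a density and independent of the multipliers.
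\end{teo}

Spaces of curves carry the topology of locally uniform convergence. The theorem also identifies all the individual limit curves.

\begin{cor}\label{funnel}
Every curve \eqref{effective} with multipliers in the support of $\nu$ is, on $[0,t_\infty)$, the limit of $x_{\eps_j}$ for some sequence $\eps_j\to0^+$. Conversely, every limit of such a sequence agrees on $[0,t_\infty)$ with one of these curves. In particular, if $t_1<\infty$ then $(x_\eps)_{\eps>0}$ does not converge.
\end{cor}

Thus Takens chaos occurs in codimension one, and it occurs on a nonempty open set of fixed initial conditions. The next consequence is more surprising. The system is reversible and has no friction, yet the jumps have a preferred direction.

\begin{cor}\label{collapse}
Almost surely, either the limit process meets $D$ finitely many times or it collapses: $\theta_n$ grows exponentially, $t_\infty$ is finite, and $x(t)$ tends to a point of $D$ as $t\to t_\infty$. For almost every initial condition with $t_1<\infty$, the collapse has probability one. If $\dim N=2$, this is true for every initial condition with $t_1<\infty$.
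\end{cor}

As an example, for $U=x_1^2x_2^2$ we have $V=|x_1|$ and
$$t_\infty=t_1+\frac{2\Vert v\Vert}{\theta_0}\sum_{n\geq1}\frac1{\Lambda_1\cdots\Lambda_n},\qquad\Lambda_i=3+2\sqrt2\cos\phi_i .$$
This time is almost surely finite and has infinite mean.

Finally we turn to tangential initial conditions. In all the results quoted above they give the geodesic. This remains true under our hypothesis, but it fails when $m=1$ and $k=2$.

\begin{teo}\label{tangential}
\begin{enumerate}
\item[(a)] Assume the hypothesis and let $v_\perp=0$. If the geodesic of $M$ with initial condition $(x_0,v)$ meets $D$ only transversally during $[0,T]$, then $x_\eps$ converges to it uniformly on $[0,T]$.
\item[(b)] Let $U=F^2(x_2^4+F^4)$ on the Euclidean plane, with $F=x_1^2+x_2^2-1$, and take $x_0=(0,-1)$, $v=(1,0)$. Define the $C^1$ function $q$ by $q(t)=t-\pi/2$ for $t\leq\pi/2$ and
$$\ddot q=-2K\sin q\cos q\quad\text{for }t>\pi/2,\qquad K=\frac{2\pi}{9}\,\frac{\Gamma(1/6)^2}{\Gamma(2/3)^2}\approx11.8 .$$
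Then $x_\eps$ converges uniformly to $(\cos q,\sin q)$ up to the second zero of $q$.
\end{enumerate}
\end{teo}

In (b) the D'Alembert--Lagrange principle predicts a uniform rotation. The particle instead stops about twelve degrees past the point $(1,0)$ and turns back.

Several ingredients have a history. A single passage of a linear oscillator through a zero of its frequency is classical, see for instance \cite{KM}. Repeated passages with random phases are the basis of stochastic resonance and of moduli trapping in cosmology \cite{KLS,KL}, where the randomness of the phases is a heuristic. A probabilistic analysis of the jumps of an adiabatic invariant is suggested in \cite{Au} for a related system. The use of volume preservation and Jensen's inequality to obtain exponential growth appears in \cite{GRT,PT}, where independence is assumed. We prove independence by cutting stretched curves into standard pieces, a technique developed by Dolgopyat and applied to other slow-fast systems in \cite{Do,BDZ}. To our knowledge, the results above are the first ones on strong constraining through a jump in the order of degeneracy.

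We do not determine the motion after $t_\infty$. It depends on the dynamics in a shrinking neighbourhood of $D$, which in the simplest case is the full $x_1^2x_2^2$ system, with its stable periodic orbits \cite{DR}. Apart from Theorem \ref{tangential}(b), we also leave aside the potentials that violate the hypothesis.

\section{Preliminaries on the model equation}

The solutions of \eqref{model} are defined for all times. We identify them with their initial data $(Y,P)=(Y(0),\dot Y(0))$. A nonzero solution has infinitely many positive zeros: if it were eventually positive, it would be concave and hence nondecreasing, which the equation forbids.

\begin{lema}\label{limits}
The limits $\theta_\pm$ exist, locally uniformly in $(Y,P)$, and they are positive for $(Y,P)\neq0$.
\end{lema}

\begin{proof}
Time reversal gives $\theta_-(Y,P)=\theta_+(Y,-P)$, so we take $t>0$. Put $\tau=t^{1+\beta}/(1+\beta)$ and $\xi=t^{\beta/2}Y$. With primes for $\tau$-derivatives,
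$$\xi''+2m\xi^{2m-1}+\kappa\tau^{-2}\xi=0,\qquad\kappa=\frac{\beta(\beta+2)}{4(1+\beta)^2}>0 .$$
The energy $\mathcal E=\frac12\xi'^2+\xi^{2m}+\frac12\kappa\tau^{-2}\xi^2$ satisfies
$$0\geq\mathcal E'=-\kappa\tau^{-3}\xi^2\geq-\kappa\tau^{-3}\mathcal E^{1/m}.$$
Hence it converges locally uniformly. It differs by $O(1/\tau)$ from the expression defining $\theta_+$.

If $m=1$, Gronwall's inequality shows that the limit is positive. If $m\geq2$ and the limit vanishes, then $\mathcal E^{1-1/m}=O(\tau^{-2})$. Put $\alpha=1/(m-1)$ and regard $u=\tau^\alpha\xi$ as a function of $\log\tau$. Then $u$ and $\dot u$ are bounded and
$$\ddot u-(2\alpha+1)\dot u+(\alpha^2+\alpha+\kappa)u+2mu^{2m-1}=0 .$$
The energy of this autonomous oscillator increases and its only equilibrium is the origin. By LaSalle's principle, its only solution bounded in the future is $u=0$.
\end{proof}

The equation has a group of \emph{dilations}. These are $Y\mapsto\lambda Y$ if $m=1$, and
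$$Y\mapsto\lambda^\gamma Y(\lambda\,\cdot),\qquad\gamma=\frac{k+1}{m-1},$$
if $m\geq2$. A dilation multiplies both $\theta_+$ and $\theta_-$ by a common factor, and it multiplies areas in the $(Y,P)$ plane by the power $(m+1)/2m$ of that factor. Thus the level sets of $\theta_\pm$ are closed curves which meet each dilation orbit once, and $\Lambda=\theta_+/\theta_-$ is continuous and dilation invariant.

\begin{lema}\label{nonconstant}
The function $\Lambda$ is not constant. If $m=k=1$, its law is that of $3+2\sqrt2\cos\phi$.
\end{lema}

\begin{proof}
Let $m=k=1$. For $t>0$, the even and odd solutions are $t^{1/2}J_{\mp1/4}(t^2/\sqrt2)$. At infinity they have the same amplitude and their phases differ by $\pi/4$. In this basis $\theta_\pm$ is proportional to $A^2+B^2\pm\sqrt2AB$. The eigenvalues of one form with respect to the other are $3\pm2\sqrt2$, and the law follows by diagonalizing both forms.

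Let now $m\geq2$, and let $Y$ have initial data $(1,b)$. Since $\theta_-(b)=\theta_+(-b)$, it is enough to prove that $\theta_+$ is strictly increasing near $b=0$. Consider the linearized operator and three functions:
$$\mathcal L=\partial_t^2+2m(2m-1)t^{2k}Y^{2m-2},\qquad\chi=\partial_bY,\quad S=t\dot Y+\gamma Y,\quad Z=t^{-k}\dot Y .$$
A direct computation gives
$$\mathcal L\chi=\mathcal LS=0,\qquad S\dot\chi-\dot S\chi=\gamma,\qquad\mathcal LZ=k(k+1)t^{-2}Z .$$

Let $0\leq s<s'$ be consecutive zeros of $\dot Y$. The function $S$ has exactly one zero in $[s,s']$. Indeed, $u=t\dot Y/Y$ satisfies $t\dot u=u-u^2+t^2\ddot Y/Y$, so it decreases from $0$ to $-\infty$ until $Y$ vanishes, and it is nonnegative afterwards. Therefore $\chi/S$ increases from its value at $s$ to $+\infty$, and then from $-\infty$ to its value at $s'$.

By Sturm's comparison with $Z$, a solution of $\mathcal L=0$ which vanishes at $s$ has another zero in $(s,s')$. This includes the case $s=0$, where $Z=O(t^{k+1})$. Applying it to $\chi-(\chi/S)(s)\,S$, we conclude that
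\begin{equation}\label{increase}
(\chi/S)(s')>(\chi/S)(s).
\end{equation}

For $b=0$, let $0<s_1<s_2<\cdots$ be the positive zeros of $\dot Y$. They are simple, and we continue them smoothly to $b$ near zero. Put $\lambda_i=(\chi/S)(s_i)$. For $b=0$, inequality \eqref{increase} with $s=0$ gives $\lambda_1>0$. By continuity and \eqref{increase}, there is $\lambda_*>0$ with $\lambda_i\geq\lambda_*$ for all $i$ and all $b$ near zero.

At $s_i$ we have $\chi=\lambda_i\gamma Y$ and $\dot\chi=\lambda_is_i\ddot Y+1/Y$. Since $Y\ddot Y<0$ there,
$$\frac{d}{db}\log|Y(s_i)|=\gamma\lambda_i,\qquad\frac{d}{db}\log s_i=-\lambda_i-\frac1{s_iY\ddot Y}>-\lambda_i .$$
The numbers $s_i^{m\beta}Y(s_i)^{2m}$ converge to $\theta_+$, and their logarithmic derivatives exceed $m(2\gamma-\beta)\lambda_*>0$. Hence $\theta_+$ is strictly increasing near $b=0$.
\end{proof}

\section{Preliminaries on the limit process and suitable coordinates}

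\subsection{Effective orbits}

Let $(I,\phi)\in(0,\infty)\times\T$, with $\T=\R/2\pi\mathbb Z$, be the analytic action-angle coordinates of the plane given by
$$\tfrac12\eta^2+\xi^{2m}=h(I),\qquad d\eta\wedge d\xi=dI\wedge d\phi .$$
The function $h$ is a constant multiple of $I^{2m/(m+1)}$. An \emph{effective orbit} with action $I$ is an orbit in $T^*(M-D)$ of the Hamiltonian $\frac12\Vert p\Vert^2+\theta V$, where $\theta=h(I)$.

Near $D$ we use Fermi coordinates $(w,z)$ in $M$, with $z\in D$. A covector at a point of $D$ is written $\zeta=(z,p_z,p_w)$, and it is \emph{transversal} if $p_w\neq0$. Let $\rho$ be a smooth positive function on $M-D$ which equals $|w|$ near $D$, and put $r=\rho^{1/(m+1)}$.

\begin{lema}\label{orbits}
\begin{enumerate}
\item[(a)] An effective orbit which reaches $D$ does so with a transversal limit covector. A transversal covector and an action determine a unique departing orbit and a unique arriving one. Near $D$ these depend analytically on $r\geq0$ and on the data.
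\item[(b)] For bounded energy and large $\theta$, an orbit leaving $D$ returns within a time $O(\theta^{-1/2})$. An orbit which never meets $D$ in the future satisfies $\int^\infty V\,dt=\infty$.
\end{enumerate}
\end{lema}

\begin{proof}
Write $\frac12\Vert p\Vert^2=\frac12p_w^2+Q(w,z,p_z)$ and $Q_0=Q(0,z,p_z)$. Then $Q-Q_0=O(\rho^j)$, with $j=1$ in general and $j=2$ if $D$ is totally geodesic. Item (ii) of the hypothesis says that $j>\beta$. Hence, near $D$,
$$e:=\tfrac12p_w^2+Q-Q_0+\theta V=\tfrac12p_w^2+\theta V(1+o(1)).$$
Since $e+Q_0$ is conserved and $\partial_zV=O(V)$, we have $\dot e=-\dot Q_0=O(\rho^j+\theta V)=O(e)$. So $e$ cannot vanish in finite time, and $|p_w|$ is bounded below on arrival. With $r$ as the time, the equations are analytic up to $r=0$, because $\rho^{\beta-1}d\rho=(m+1)r^{2k-1}dr$. This proves (a).

For bounded energy and $\theta$ bounded below, there are $c_0>0$ and a neighbourhood of $D$ in which
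$$\ddot\rho=-\theta\,\partial_\rho V+O(\rho^{j-1})\leq-c_0\theta\rho .$$
By Sturm's comparison, an orbit cannot stay there with $\rho>0$ longer than $\pi(c_0\theta)^{-1/2}$. For large $\theta$, energy conservation confines the orbit to this neighbourhood. If $\int^\infty V\,dt$ were finite, the orbit would tend to $D$, since its speed is bounded, and so it would reach $D$. This proves (b).
\end{proof}

Suppose that the effective orbit with departure data $s=(\zeta,I)$ returns to $D$ at time $T(s)$. We define its \emph{phase} by
$$\Psi(s)=h'(I)\int_0^{T(s)}V\,dt .$$

\begin{lema}\label{twist}
For every transversal $\zeta$, the actions $I$ for which the orbit returns form an open set, on which $\partial_I\Psi(\zeta,I)$ has only isolated zeros.
\end{lema}

\begin{proof}
By Lemma \ref{orbits}(a) the set is open, and $\Psi$ is positive and analytic on it. Let $(I_1,I_2)$ be a component. If $I_2$ is finite, the orbit with action $I_2$ never returns. Lemma \ref{orbits}(b) and continuous dependence then give $\Psi\to\infty$ as $I\to I_2$. If $I_2=\infty$, we use that $h(I)V$ is bounded by the energy, which does not depend on $I$. This gives $\Psi=O(T/I)\to0$. In neither case is $\Psi$ constant on the component.
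\end{proof}

\subsection{Outer and inner coordinates}

In this subsection we only use item (i) of the hypothesis, and we allow $k\leq m+1$. The Hamiltonian of \eqref{Lag} is
$$H=\tfrac12p_y^2+\tfrac12\Vert p_q\Vert_y^2+\eps^{-2}y^{2m}a(q,y),$$
where $\Vert\cdot\Vert_y$ is the dual metric of the parallel hypersurface at distance $y$. We put
$$\mu=\eps^{1/m},\qquad\delta=\mu\rho^{-1-\beta}.$$
The number $\delta$ compares the period of the normal oscillation with the time needed to reach $D$. Over $M-D$ we define the \emph{outer coordinates} by
$$y=\mu V^{-1/2}\xi,\qquad p_y=V^{1/2}\eta,\qquad p_q=p+\tfrac12\mu\,\xi\eta\,d\log V .$$
In them the symplectic form is $dp\wedge dq+\mu\,dI\wedge d\phi$.

We call a function \emph{admissible} if it is smooth in $(q,p,I,\phi,\delta)$ for $q\notin D$ and small $\delta\geq0$, and if on each side of $D$ it is smooth in $(r,z,p,I,\phi,\delta)$ up to $r=0$. The derivative $\rho\,\partial_q$, taken at fixed $\mu$, preserves admissibility and divisibility by $\delta$.

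\begin{lema}\label{outer}
There is an admissible function $G$, smooth also at $\xi=\eta=0$, such that
$$H=\tfrac12\Vert p\Vert^2+h(I)V(q)+\mu\rho^{-1}G .$$
In particular,
\begin{equation}\label{fast}
\rho\dot I=-G_\phi,\qquad\rho\dot\phi=\delta^{-1}\rho^{-\beta}Vh'(I)+G_I .
\end{equation}
\end{lema}

\begin{proof}
Substitution gives
$$H=\tfrac12\big\Vert p+\tfrac12\mu\xi\eta\,d\log V\big\Vert_y^2+V\Big(\tfrac12\eta^2+\xi^{2m}\frac{a(q,y)}{a(q,0)}\Big).$$
Away from $D$ the claim is clear. Near $D$ we have $\mu/\rho=\delta\rho^\beta$, and the following are admissible multiples of $\mu/\rho$: the form $\mu\,d\log V$, the function $y=O(\delta\rho^\beta r^{m+1-k})$, and the function $Vy/w=O(\delta\rho^\beta r^k)$. By item (i) of the hypothesis, $a(q,y)/a(q,0)$ is an analytic function of $(z,w,y/w)$ which equals one at $y=0$. The claim follows.
\end{proof}

Away from $D$, the classical averaging theorem for one frequency \cite[section 52]{Ar} applies to these equations. If the initial values of $(q,p,I)$ converge as $\mu\to0$ and the limit action is positive, then $(q,p,I)$ converges to the corresponding effective orbit, uniformly on compact time intervals on which that orbit avoids $D$.

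Near $D$ we put $\ell=\mu^{1/(1+\beta)}$ and define the \emph{inner coordinates} by
$$w=\ell X,\qquad y=\ell^{1+\beta/2}Y,\qquad p_y=\ell^{\beta/2}P .$$
We keep the coordinate $z$ and the original momenta $p_z,p_w$, and we use the time $t/\ell$.

\begin{lema}\label{inner}
On bounded sets, the equations in inner coordinates are smooth in $\ell^{1/(m+1)}\geq0$. For $\ell=0$ and $k\leq m$, the variables $\zeta=(z,p_z,p_w)$ are constant and
\begin{equation}\label{innereq}
\dot X=p_w,\qquad\dot Y=P,\qquad\dot P=-2m\,c(z)X^{2k}Y^{2m-1}.
\end{equation}
For $k=m+1$, the constant $-\frac12\partial_y\Vert p_q\Vert_y^2\big|_{y=0}$ is added to $\dot P$.

For $X\neq0$, the outer coordinates are smooth functions of the inner ones and of $\ell^{1/(m+1)}$, and $\delta=|X|^{-1-\beta}$. At $\ell=0$ we have $p=p_q$, $d\eta\wedge d\xi=dP\wedge dY$ and
\begin{equation}\label{match}
h(I)=\frac{\frac12P^2+c(z)X^{2k}Y^{2m}}{c(z)^{1/(m+1)}|X|^\beta}.
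\end{equation}
\end{lema}

\begin{proof}
By item (i) of the hypothesis, $a=\ell^{2k}\tilde a$, where $\tilde a$ is analytic in $(z,X,\ell,\ell^{\beta/2}Y)$ and equals $c(z)X^{2k}$ at $\ell=0$. Hence the potential energy is $\ell^\beta Y^{2m}\tilde a$. In the time $t/\ell$, the derivatives of $z,p_z,p_w$ are $O(\ell+\ell^\beta)$, and
$$\dot P=-\partial_Y(Y^{2m}\tilde a)-\tfrac12\ell^{1-\beta/2}\partial_y\Vert p_q\Vert_y^2 .$$
All the exponents are integer multiples of $1/(m+1)$, and $1-\beta/2$ is positive exactly when $k\leq m$. The remaining assertions follow by substitution.
\end{proof}

Assume again that $k\leq m$. Let $\Sigma$ be the section $\{X=0,\ p_w\neq0\}$, with coordinates $(\zeta,Y,P)$. A linear change of time turns \eqref{innereq} into the model equation. By \eqref{match} and Lemma \ref{limits}, the action $I$ has limits $I_\pm(\zeta,Y,P)$ in the future and in the past, and $h(I_+)/h(I_-)$ is the function $\Lambda$ in rescaled variables.

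\section{The proof}

\subsection{A suitable normal form}\label{nf}

Fix an effective orbit which leaves $D$ with data $s_0=(\zeta_0,I_0)$ and returns. Near this orbit in $T^*(M-D)$, choose a smooth function $\tau(q,p)\in(0,L)$ with positive derivative along the orbit, equal to $\rho$ near the departure and to $L-\rho$ near the arrival. Its derivative $\dot\tau_0$ along the neighbouring effective orbits is also positive. We label these orbits by their departure data $s$.

Then $(\tau,s)$ replace $(q,p,I)$ as coordinates, and by Lemma \ref{orbits}(a) this preserves admissibility. We may assume that $\rho$ is a function of $\tau$, since this only multiplies $\delta$ and $G$ by smooth positive factors away from $D$. From now on $s$ lies in a small ball around $s_0$, which we shrink finitely many times, and $\delta\leq\delta_0$ with $\delta_0$ small. The implied constants depend neither on $\mu$ nor on $\delta_0$.

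Because $\tau$ does not depend on $I$, its derivative along a true solution is $\dot\tau_0+O(\delta)$. We use it as the time and write $\D=\rho\,d/d\tau$. By Lemma \ref{outer},
$$\D s=F,\qquad\D\phi=\delta^{-1}\Omega(\tau,s)+F_0,\qquad\Omega=\rho^{-\beta}Vh'(I)/\dot\tau_0>0,$$
with $F$, $F_0$ and $\Omega$ admissible. At $\delta=0$ we have $F=-(\partial_Is)G_\phi/\dot\tau_0$, whose mean over $\phi$ is zero.

\begin{lema}\label{normal}
A change of the variables $(s,\phi)$, differing from the identity by $\delta$ times an admissible map, brings the equations to the form
\begin{equation}\label{normalform}
\D s=\delta A(\tau,\delta,s)+\delta^4R_1,\qquad\D\phi=\delta^{-1}B(\tau,\delta,s)+\delta^4R_2,
\end{equation}
where $A,B,R_1,R_2$ are admissible and $B=\Omega$ at $\delta=0$.
\end{lema}

\begin{proof}
Suppose that we have this form with $\delta^j$ in place of $\delta^4$, as we do for $j=0$. Write $\langle\cdot\rangle$ for the mean over $\phi$. Solve $\Omega u_\phi=R_1-\langle R_1\rangle$ and replace $s$ by $s-\delta^{j+1}u$.

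The explicit dependence on $\tau$ and $\delta$ causes no loss, because $\D\delta=-(1+\beta)\rho'\delta$ and $\rho\,\partial_\tau$ preserves admissibility. So the first equation becomes $\D s=\delta A+\delta^j\langle R_1\rangle$, up to an admissible multiple of $\delta^{j+1}$. The term $\delta^j\langle R_1\rangle$ is divisible by $\delta$, also when $j=0$, and we absorb it in $\delta A$.

The second equation keeps its form with a new $R_2$. We remove $R_2-\langle R_2\rangle$ in the same way by changing $\phi$, and we absorb the mean in $B$. Four such steps give \eqref{normalform}.
\end{proof}

For small $\mu$, the region $\delta\leq\delta_0$ is an interval $[\tau_*,L-\tau_*]$. We work on its first half, the second one being symmetric. For $\tau_*\leq\tau\leq L/2$,
\begin{equation}\label{integrals}
\int_\tau^{L/2}\delta\,\frac{d\tau}\rho=O(\delta(\tau)),\qquad\int_{\tau_*}^\tau\delta^{-1}\frac{d\tau}\rho=O(\delta(\tau)^{-1}).
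\end{equation}
Let $\bar s(\tau,\sigma)$ solve $\D\bar s=\delta A(\tau,\delta,\bar s)$ with $\bar s(L/2,\sigma)=\sigma$, and let
$$\psi(\tau,\sigma)=\int_{\tau_*}^\tau\delta^{-1}B(\tau,\delta,\bar s)\,\frac{d\tau}\rho .$$
By \eqref{integrals}, we have $\bar s-\sigma=O(\delta)$ and $\psi=O(\delta^{-1})$, together with any fixed number of $\sigma$-derivatives. We introduce variables $(\sigma,\vartheta)$ by
\begin{equation}\label{interaction}
s=\bar s(\tau,\sigma),\qquad\phi=\vartheta+\psi(\tau,\sigma).
\end{equation}
On the second half we do the same, with $L-\tau_*$ as the lower limit in the definition of $\psi$. It is essential that on each half the phase is measured from the nearest end.

\begin{lema}\label{tail}
In the variables $(\sigma,\vartheta)$, the flow between $\tau$ and $L/2$ differs from the identity by $O(\delta(\tau))$ in the $C^2$ norm.
\end{lema}

\begin{proof}
The equations are
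\begin{equation}\label{slow}
\D\sigma=\delta^4(\partial_\sigma\bar s)^{-1}R_1,\qquad\D\vartheta=\delta^4R_2-\partial_\sigma\psi\;\D\sigma .
\end{equation}
The right hand sides are $O(\delta^3)$, and each derivative with respect to $(\sigma,\vartheta)$ costs at most a factor $\delta^{-1}$. Hence their $C^2$ norm is $O(\delta)$. Now apply \eqref{integrals} and Gronwall's inequality.
\end{proof}

\subsection{The return map}

A \emph{standard circle} over $(\zeta,I)$ is a regular $C^1$ parametrization by $\T$ of the curve of $\Sigma$ on which $\zeta$ is fixed and $I_-=I$, such that the uniform measure of $\T$ corresponds to the area $dY\,dP$ conditioned on $I_-=I$. By dilation invariance, $h(I_+)/h(I_-)$ has law $\nu$ on every standard circle.

\begin{prop}\label{return}
Consider the solutions which start at a point of $\Sigma$ with $(\zeta,I_+)$ close to $s_0$. For small $\mu$ they return to $\Sigma$. The return time and the curve up to that time converge, uniformly as $\mu\to0$, to those of the effective orbit with data $(\zeta,I_+)$. The return map is $\Phi^-_\mu\circ T_\mu\circ\Phi^+_\mu$, where:
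\begin{enumerate}
\item[(a)] $\Phi_\mu^+$ takes values in the $(\sigma,\vartheta)$ space and converges in $C^1$. The $\sigma$-component of its limit is $(\zeta,I_+)$.
\item[(b)] $T_\mu(\sigma,\vartheta)=(\sigma,\vartheta+\mu^{-1}\Psi_\mu(\sigma))$, and $\Psi_\mu\to\Psi$ in $C^1$.
\item[(c)] $\Phi_\mu^-$ converges in $C^1$ to a map $\Phi^-_0$. For each $\sigma$, the curve $\Phi_0^-(\sigma,\cdot)$ is a standard circle over the arrival data of the effective orbit labelled by $\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Phi_\mu^+$ send the initial point to the value at $\tau=L/2$ of the variables $(\sigma,\vartheta)$ of the first half. Let $\Phi_\mu^-$ send the variables of the second half, at $\tau=L/2$, to the arrival point on $\Sigma$. At $\tau=L/2$ the two systems of variables are related by $T_\mu$, with
$$\Psi_\mu(\sigma)=\int_{\tau_*}^{L-\tau_*}\rho^\beta B(\tau,\delta,\bar s(\tau,\sigma))\,d\tau .$$
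By dominated convergence, this tends in $C^1$ to $\int_0^L\rho^\beta\Omega\,d\tau=\Psi(\sigma)$. This proves (b).

The level $\delta=\delta_0$ corresponds to a fixed value of $|X|$. By Lemma \ref{inner}, the flow from $\Sigma$ to this level converges in $C^\infty$ to the flow of \eqref{innereq}. By Lemma \ref{limits}, if $\delta_0$ is small then the solutions under consideration arrive with $s$ close to $s_0$. Lemma \ref{tail} then keeps them in the domain of our coordinates.

Fix $\delta_1<\delta_0$. In the region $\delta_1\leq\delta\leq\delta_0$ we have $r\to0$ as $\mu\to0$, so with $\delta$ as the time all the coefficients converge in $C^\infty$ to their values at $r=0$. At $\delta=\delta_1$ we have $\bar s=\sigma+O(\delta_1)$, and the part of the flow beyond that level is within $O(\delta_1)$ of the identity, both in $C^2$. We let $\mu\to0$ and then $\delta_1\to0$. This shows first that $\bar s$ and $\psi$ converge, and then that $\Phi_\mu^\pm$ converge in $C^1$.

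The limits are given by the same construction for the system at $r=0$, with the level $\delta=0$ in the role of $\tau=L/2$. This system is \eqref{innereq} written in outer coordinates. Along its solutions, $s$ converges as $\delta\to0$ to the value of $\sigma$ at $\delta=0$. Also, the covector on $D$ is constant and the action tends to $I_\pm$. This proves (a). It also shows that the diffeomorphism $\Phi_0^-$ maps each circle $\{\sigma\}\times\T$ onto the required level curve of $I_-$.

To finish (c), it suffices to show that the Jacobian of $\Phi_0^-$ depends only on $\sigma$. For any small $\delta_1$, this map is the composition of five maps:
\begin{itemize}
\item the flow of \eqref{slow} from $\delta=0$ to $\delta=\delta_1$;
\item the substitution \eqref{interaction};
\item the inverse of the change in Lemma \ref{normal};
\item the passage from the label $s$ to the arrival data;
\item the flow of \eqref{innereq} up to $\Sigma$.
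\end{itemize}
The first three have Jacobian $1+O(\delta_1)$. The Jacobian of the fourth is a function of $s=\sigma+O(\delta_1)$, and the fifth preserves volume. Letting $\delta_1\to0$ gives the claim.

Finally, $s$ converges to $(\zeta,I_+)$ at every interior value of $\tau$, the derivative $dt/d\tau$ is bounded, and the inner layers last a time $O(\ell)$. Thus the curve and the return time converge.
\end{proof}

Two variants will be used. First, suppose that the effective orbit starts off $D$ and reaches $D$. We let $\tau=0$ be a hypersurface transversal to the orbit at its starting point, and we label the orbits by their data on it. The phase $\Psi$ is the same integral, taken from that hypersurface to $D$. On the first half we now have $\delta=O(\mu)$, so the proposition holds with $\Phi_\mu^+$ converging to the identity in the coordinates $(s,\phi)$.

Second, suppose that the effective orbit leaves $D$ and never returns. The argument for the first half, followed by the classical averaging theorem, shows that the solutions converge to it locally uniformly and that their return times tend to infinity.

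\begin{lema}\label{analytic}
The function $\Lambda$ is real analytic. On every standard circle, $I_+$ has finitely many critical points.
\end{lema}

\begin{proof}
For $m=1$ the functions $\theta_\pm$ are quadratic forms. Let $m\geq2$, and apply the construction of subsection \ref{nf} to the model equation alone, with $s=I$ and $\delta=t^{-1-\beta}$. It shows that $I_+$ is $C^1$ and that its level curves are regularly parametrized by the value of $\vartheta$ at $\delta=0$.

Here all the functions in \eqref{normalform} are analytic in $(\delta,I,\phi)$. Fix a real $\sigma_*$. In the complex region $|\sigma-\sigma_*|\leq\delta^2$ we have $\operatorname{Im}\psi=O(\delta)$. So, for $\vartheta$ in a fixed strip, the right hand sides of \eqref{slow} are holomorphic there and satisfy the same bounds as before.

Solve \eqref{slow} by successive approximations from the value $(\sigma_*,\vartheta_*)$ at $\delta=0$. The iterates satisfy $\sigma-\sigma_*=O(\delta^4)$ and $\vartheta-\vartheta_*=O(\delta^3)$, so they stay in the region, and they converge uniformly. Hence the solution is holomorphic in $\vartheta_*$, and the level curve $I_+=\sigma_*$ is analytic.

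This curve is transversal to the dilations, along which $I_+$ is a nonconstant power. Therefore $I_+$ is analytic off the origin, and so is $I_-$ by time reversal. By Lemma \ref{nonconstant} and dilation invariance, $\Lambda$ is not constant on any level curve of $I_-$. The last assertion follows.
\end{proof}

\subsection{Equidistribution of the phases}

A \emph{standard sequence} over $(\zeta,I)$ consists of numbers $\mu_j\to0$, of curves $\gamma_j:[0,2\pi]\to\Sigma$ converging in $C^1$ to a standard circle $\gamma$ over $(\zeta,I)$, and of probability densities on $[0,2\pi]$ converging uniformly to $1/2\pi$. It defines random initial conditions for the systems with parameters $\mu_j$.

\begin{lema}\label{cut}
In the setting of Proposition \ref{return}, let $u\mapsto(\sigma_j(u),\vartheta_j(u))$ be curves on a compact interval, with $\vartheta_j$ lifted to $\R$. Suppose that
$$\sigma_j\to\sigma,\qquad\mu_j\vartheta_j\to\Theta\qquad\text{in }C^1,\qquad\Theta'\neq0 .$$
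Let $u$ have densities converging uniformly to a continuous positive function. Cut the interval at the points where $\vartheta_j\in2\pi\mathbb Z$, and take the piece which contains a given interior point $u_*$. Then the images of these pieces by $\Phi^-_{\mu_j}$, parametrized by $\vartheta_j$ modulo $2\pi$ and with the conditional densities, form a standard sequence over the arrival data of $\sigma(u_*)$.
\end{lema}

\begin{proof}
The piece has length $O(\mu_j)$, and on it
$$\frac{du}{d\vartheta_j}=\frac{\mu_j}{\Theta'(u_*)}\,(1+o(1))$$
uniformly. So the conditional density of $\vartheta_j$ tends uniformly to $1/2\pi$. Moreover $\sigma_j$, as a function of $\vartheta_j$, tends to the constant $\sigma(u_*)$ in $C^1$. Now apply Proposition \ref{return}(c).
\end{proof}

\begin{prop}\label{induction}
Take a standard sequence over $(\zeta,I)$ and $n\geq0$. The solution stopped at its $n$-th return to $\Sigma$ converges in law, jointly with the time of that return. The limit is the corresponding pair for the curve \eqref{effective} which leaves $\zeta$ with $\theta=h(I)\Lambda_1$ and has independent multipliers $\Lambda_1,\Lambda_2,\dots$ of law $\nu$.
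\end{prop}

\begin{proof}
We use induction on $n$, for all standard sequences at once. The case $n=0$ is trivial. Put
$$\sigma(u)=\big(\zeta,I_+(\gamma(u))\big),$$
and recall that $h(I_+(\gamma(u)))/h(I)$ has law $\nu$ when $u$ is uniform. By Lemmas \ref{twist} and \ref{analytic}, almost every $u$ is of one of two types:
\begin{enumerate}
\item[(1)] The effective orbit with data $\sigma(u)$ never returns.
\item[(2)] It returns, and $(\Psi\circ\sigma)'(u)\neq0$.
\end{enumerate}
For the first type, the solutions converge to that orbit and their return times tend to infinity, as required.

The points of the second type form an open set. Up to a set of arbitrarily small measure, it is a finite union of compact intervals with disjoint interiors, on each of which Proposition \ref{return} applies with a single choice of coordinates. On one of these intervals put $(\sigma_j,\vartheta_j)=T_{\mu_j}\circ\Phi^+_{\mu_j}\circ\gamma_j$. By items (a) and (b) of that proposition,
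$$\sigma_j\to\sigma,\qquad\mu_j\vartheta_j\to\Psi\circ\sigma\qquad\text{in }C^1 .$$
So Lemma \ref{cut} applies.

Condition on the piece containing an interior point $u_*$. The first flight then converges uniformly to the effective orbit with data $\sigma(u_*)$. The arrival points form a standard sequence, to which the induction hypothesis applies with $n-1$ returns. Thus the conditional expectation of a bounded continuous functional converges, for every such $u_*$, to its expectation for the limit curve with first action $I_+(\gamma(u_*))$. Integrating over $u_*$ by dominated convergence completes the induction.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{law}]
By Lemmas \ref{nonconstant} and \ref{analytic}, $\Lambda$ is a positive, nonconstant analytic function on a circle. This gives the assertions on the atoms and the support. The explicit law is in Lemma \ref{nonconstant}.

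The region $\theta_+\leq1$ is given by $\theta_-\leq1/\Lambda$. By the effect of the dilations on areas, its area equals that of the region $\theta_-\leq1$ multiplied by $\int\Lambda^{-(m+1)/2m}d\nu$. The reflection $P\mapsto-P$ exchanges the two regions, so this integral is one. Since $\Lambda$ is not constant, Jensen's inequality gives $\int\log\Lambda\,d\nu>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Write $x_\eps(t;v)$ to display the initial velocity. For $\lambda>0$ we have the identity
\begin{equation}\label{scaling}
x_{\lambda\eps}(t;v)=x_\eps(t/\lambda;\lambda v).
\end{equation}
Let $\lambda$ be a random variable with a density. We claim that, as $\eps\to0$, the stopped solution with initial velocity $\lambda v$ converges in law to the stopped limit process with that velocity, jointly with $\lambda$ and with the stopping time.

By approximation in total variation, we may assume that the density is continuous and positive on a small compact interval of $(0,\infty)$ and vanishes elsewhere. The effective orbits with initial velocities $\lambda v$ are reparametrizations of one another. If they never meet $D$, the claim is the classical averaging theorem.

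Otherwise we use the first variant of Proposition \ref{return}, with a hypersurface $\tau=0$ containing the covectors $\lambda v_\Vert$ at $x_0$. Initially $\xi=0$, the angle $\phi$ does not depend on $\lambda$, and $h(I)=\lambda^2\theta_0$. Hence $h'(I)$ is proportional to $\lambda^{1-1/m}$, while $\int V\,dt$ is proportional to $\lambda^{-1}$. So the phase up to $D$ is a positive multiple of $\lambda^{-1/m}$, and its derivative does not vanish.

Lemma \ref{cut} therefore applies with $u=\lambda$, along any sequence $\mu_j\to0$. We apply Proposition \ref{induction} to each piece and integrate as in its proof. This proves the claim.

Taking $\lambda$ uniform in $(0,1)$ and using \eqref{scaling} gives the first assertion of the theorem. For the second, condition on the direction of $v$, apply the claim to its norm, and integrate over the directions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{funnel}]
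By Lemma \ref{orbits}, the curve stopped at $t_n$ and the time $t_n$ depend continuously on the multipliers. If these lie in the support of $\nu$, the pair lies in the support of the limit law. By Theorem \ref{Main}, every neighbourhood of the pair is then attained with arbitrarily small values of $\eps$. A diagonal argument in $n$ gives the first assertion.

Conversely, take a sequence $\eps_j\to0$. By Proposition \ref{return}(c), along a subsequence the first arrival points on $\Sigma$ converge to a point of a standard circle. The value of $\Lambda$ at that point lies in the support of $\nu$. By the same proposition and its second variant, it determines the limit of the next flight. Induction and a diagonal argument give the second assertion.

Finally, $dV\neq0$ near $D$ and off it, so different values of $\Lambda_1$ give different curves just after $t_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{collapse}]
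By the law of large numbers, almost surely $n^{-1}\log\theta_n\to\int\log\Lambda\,d\nu>0$. The energy $\Vert v\Vert^2/2$ is not changed by the jumps, because $V=0$ on $D$. If there are infinitely many crossings, Lemma \ref{orbits}(b) gives $t_{n+1}-t_n=O(\theta_n^{-1/2})$, so $t_\infty$ is finite. The speed is bounded, so $x(t)$ has a limit at $t_\infty$, and this limit lies in $D$.

Fix $\theta$ and a bound for the energy, and consider the transversal covectors on $D$ whose orbits never return. These orbits are disjoint. The Liouville volume that they sweep in time $t$ is $t$ times the flux measure $|p_w|\,d\zeta$ of the set. As $V$ is proper, that volume is bounded, so the set is null.

For fixed $\theta$, the maps which send an orbit to its next point on $D$ are submersions, so null sets have null preimages. Hence, for fixed multipliers, the initial conditions with a finite positive number of crossings form a null set. Fubini's theorem gives the second assertion.

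If $\dim N=2$, an orbit leaving $D$ fails to return only when $\Vert v\Vert^2/2\theta$ is a critical value of $V$. There are countably many critical values and $\nu$ has no atoms, so this has probability zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tangential}]
Lemmas \ref{outer} and \ref{inner} apply to both items. By \eqref{fast}, when $I$ lies in a compact subset of $(0,\infty)$ we have
\begin{equation}\label{barrier}
\rho\,\frac d{dt}\Big(I+\frac{\delta\rho^\beta G}{Vh'(I)}\Big)=O(\delta).
\end{equation}
Consider a transversal approach to $D$, or departure from it, in the region $\delta\leq\delta_0$. Along it $\int\delta\,dt/\rho=O(\delta_0)$. So $I$ changes by $O(\delta_0)$ during any time interval in which it stays in that compact set.

Initially $I=0$. Fix a small $I_1>0$. While $I\leq I_1$ and $\delta\leq\delta_0$, Lemma \ref{outer} shows that $(q,p)$ satisfies the geodesic equation with an error $O\big((h(I_1)+\delta_0)\rho^{\beta-1}\big)$. The function $\rho^{\beta-1}$ is integrable along a transversal approach. By a continuity argument, $(q,p)$ stays within $O(h(I_1)+\delta_0)$ of the geodesic, and the approach is transversal. If $\delta_0$ is small in terms of $I_1$, then \eqref{barrier} prevents $I$ from growing from $I_1/2$ to $I_1$. Hence $I<I_1$ until the level $\delta=\delta_0$ is reached.

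Since $I_1$ is arbitrary, the solutions converge to the geodesic up to its first crossing. Moreover, along a subsequence they converge in inner coordinates to a solution of the limit equation of Lemma \ref{inner} whose action tends to zero in the past.

In item (a), this solution is zero by Lemma \ref{limits}. So the action tends to zero at the exit of the layer, for every $\delta_0$. The same argument then applies to the next segment of the geodesic. There are finitely many crossings in $[0,T]$, and (a) follows.

In item (b), $q$ is the polar angle and $a(q,0)=4\sin^4q$, so $m=1$, $k=2$ and $V=2\sin^2q$. The geodesic arrives at $q=0$ with unit speed, and the limit equation is
$$\ddot Y+\omega^2t^4Y=1,\qquad\omega^2=8 .$$
Let $\chi$ be the solution of the homogeneous equation which for $t>0$ equals
$$\sqrt{\pi t/6}\;H^{(1)}_{1/6}(\omega t^3/3).$$
The Wronskian $W=\chi\dot Y-\dot\chi Y$ satisfies $\dot W=\chi$. By the asymptotics of Bessel functions and \eqref{match}, $W\to0$ as $t\to-\infty$, and $\frac12\omega|W|^2=2h(I)(1+o(1))$ as $t\to+\infty$. Therefore the outgoing action $I_+$ satisfies
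$$2h(I_+)=\frac\omega2\,\Big|\int_{-\infty}^\infty\chi\,dt\Big|^2 .$$
Up to a factor of modulus one, the even part of $\chi$ is $2\sqrt{\pi|t|/6}\,J_{-1/6}(\omega|t|^3/3)$. Weber's integral \cite[section 13.24]{Wa} gives
$$\int_0^\infty t^{1/2}J_{-1/6}(\omega t^3/3)\,dt=\frac1{\sqrt{3\omega}}\int_0^\infty u^{-1/2}J_{-1/6}(u)\,du=\frac1{\sqrt{6\omega}}\,\frac{\Gamma(1/6)}{\Gamma(2/3)} .$$
Hence $2h(I_+)=K$, independently of the subsequence.

By energy conservation, the solution leaves $q=0$ with speed close to one. By \eqref{barrier}, its action stays close to $I_+$ until it is at a fixed small distance from $D$. From there on, the classical averaging theorem gives the effective orbit with potential $h(I_+)V=K\sin^2q$. Since $K>1/2$, this orbit turns back and returns to $q=0$. The speeds are uniformly bounded, so the convergence is uniform up to that time.
\end{proof}

\end{document}
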